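\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The Analytic $LT$-equivariant Index by Periodization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $LT$ be the loop group of a circle. For a proper $LT$-space with a line bundle at level $k$, Takata constructed a Dirac operator, its index in the Verlinde ring, and a twisted crossed product, and combined them in a spectral triple of infinite spectral dimension. We give an elementary proof of his theorem. Summing sections over the integer lattice moves the analysis to a closed manifold, and shows that the index is an ordinary $\bb{Z}/k$-equivariant index there. No operator $K$-theory and no elliptic theory on noncompact manifolds is used. We also correct one point. For the action of the crossed product used in the original proof, no nonzero operator has a bounded commutator with the Dirac operator. We obtain the spectral triple from a unitarily equivalent action, keeping the algebra, the Hilbert space and the Dirac operator.
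\end{abstract}

\tableofcontents

\section{Introduction}

An Atiyah--Singer theorem in infinite dimensions needs, first of all, an analytic index. Takata \cite{T1} constructed one for manifolds with a suitable action of the loop group $LT$ of a circle $T$. The aim of this paper is a short proof of his result, which we first state informally.

\begin{thm}[Takata]
Let $\ca{M}$ be a proper $LT$-space with a $\tau$-twisted equivariant line bundle $\ca{L}$. There are a Hilbert space $\ca{H}=$ ``$L^2(\ca{M},\ca{L}\otimes\ca{S})$'' and a Dirac operator $\ca{D}$ on it, with an index in the group $R^\tau(LT)$ of positive energy representations. There is also a $C^*$-algebra ``$LT\ltimes_\tau C_0(\ca{M})$'', over which $(\ca{H},\ca{D})$ gives a spectral triple of infinite spectral dimension.
\end{thm}

\begin{cor}
The irreducible positive energy representations of $LT$ are indices on $LT/T$, and a prequantized Hamiltonian $LT$-space has a quantization in $R^\tau(LT)$.
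\end{cor}

We now explain the terms.

\begin{dfn}\label{dfn:triple}
Let $\pi$ be a representation of a $C^*$-algebra $A$ on $\ca{H}$, let $\ca{D}$ be a self-adjoint operator on $\ca{H}$, and let $\ca{A}\subseteq A$ be a $*$-subalgebra. We call $(\ca{A},\ca{H},\ca{D})$ a \emph{spectral triple} if:
\begin{itemize}
\item[(a)] $\ca{A}$ is \emph{smooth}: it is a Fr\'echet algebra, and its unitalization is closed under the holomorphic functional calculus of the unitalization of $A$;
\item[(b)] for $a\in\ca{A}$, $\pi(a)$ preserves $\dom\ca{D}$ and $[\ca{D},\pi(a)]$ is bounded;
\item[(c)] $\pi(a)(1+\ca{D}^2)^{-1}$ is compact for all $a\in A$;
\item[(d)] $\ca{A}$ is dense in $A$.
\end{itemize}
It has \emph{infinite spectral dimension} if there is no $s>0$ such that $\pi(a)(1+\ca{D}^2)^{-s}$ is of trace class for all $a\in\ca{A}$; compare \cite{CGRS}.
\end{dfn}

Condition (d) is not listed in \cite{T1}. We include it, as is customary, to exclude $\ca{A}=0$.

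Write $LT=T\times\Pi\times U$, where $\Pi=\bb{Z}$ records the winding number and the vector space $U$ is the group called $\Omega T_0$ in \cite{T1}. Put $G=T\times\Pi$, and let $U_N\subset U$ consist of the first $N$ Fourier modes. A proper $LT$-space (Definition \ref{dfn:proper}) is a product $\tM\times U$, where $\tM$ is a $\Pi$-covering of a closed manifold $M$. The space $\ca{H}$ is the inductive limit of the spaces $\ca{H}_N$ of $L^2$ spinors on $\tM\times U_N$ with values in $\ca{L}$. The level $\tau$ is given by an integer $k\ge1$, and $R^\tau(LT)$ has a basis $V_0,\dots,V_{k-1}$. Here is the precise result.

\begin{thm}\label{thm:main}
Let $\ca{M}$ be a proper $LT$-space and $\ca{L}$ a $\tau$-twisted equivariant line bundle on it.

$(1)$ The algebras $A_N=(G\times U_N)\ltimes_\tau C_0(\tM\times U_N)$ form an inductive system, whose limit $A=:LT\ltimes_\tau C_0(\ca{M})$ satisfies
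\[A\cong\bigl(G\ltimes_\tau C_0(\tM)\bigr)\otimes\ca{K}(L^2(U)),\qquad L^2(U):=\varinjlim L^2(U_N).\]

$(2)$ The Dirac operator $\ca{D}$ is self-adjoint and commutes with the $\tau$-twisted action of $LT$ on $\ca{H}$. The even and odd parts of its kernel are finite sums of the $V_\lambda$, and
\[\ind(\ca{D}):=[(\ker\ca{D})^+]-[(\ker\ca{D})^-]=\sum_{\lambda=0}^{k-1}\ind_\lambda(D_M)\,[V_\lambda]\in R^\tau(LT).\]
Here $D_M$ is a Dirac operator on $M$ which commutes with $F=\{t\in T\mid t^k=1\}$, and $\ind_\lambda(D_M)$ is its index on the sections on which $F$ acts by $t^\lambda$.

$(3)$ Fix any integer $r\ge1$. There is a nondegenerate representation $\pi_r$ of $A$ on $\ca{H}$, extending the natural action of $A_N$ on $\ca{H}_N$ for all $N<r$, with the following property. If $\ca{A}$ is the set of all $a\in A$ satisfying {\rm(b)}, then $(\ca{A},\ca{H},\ca{D})$ is a spectral triple of infinite spectral dimension.
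\end{thm}

The objects $A$, $\ca{H}$, $\ca{D}$ and the action of $LT$ are those of \cite{T1}, but \emph{the representation in $(3)$ is not}. The main theorem of \cite{T1} does not name a representation. Its proof uses the strong limit $\pi_\infty$ of the $\pi_r$, and takes for granted that certain commutators are bounded. We show in Proposition \ref{pro:obstruction} that $[\ca{D},\pi_\infty(a)]$ is bounded only when $\pi_\infty(a)=0$, so some change is unavoidable. Our $\pi_r$ is conjugate to $\pi_\infty$ by a unitary which commutes with $LT$. All our references to \cite{T1} are to its arXiv version of January 2017.

Let us compare the proof with previous ones. The main difficulty in (2) is that $\tM$ is noncompact. In \cite{T1} it is handled by Kasparov's index theory for proper actions \cite{Kas}, followed by a computation of the $C^*$-algebra of the central extension of $G$ and of its $K$-theory. The sequels \cite{T2,T3} recover the index through assembly maps in $KK$-theory; see also \cite{L1}. The most direct approach known to us is that of Loizides and Song \cite{LS}. They show, in much greater generality, that the Dirac operator on such a covering is Fredholm on each weight space of $T$. They do so by analysis on the covering, in the language of $K$-homology.

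We remove the covering instead. Since $n\in\Pi$ shifts the weights of $T$ by $kn$, a section $s$ of a single weight is orthogonal to all its other translates. Hence the periodization $s\mapsto\sum_n n.s$ is an \emph{isometry} from each weight space into the $L^2$ sections over $M$, and it intertwines the Dirac operators. Self-adjointness, finiteness of the index, the formula in (2) and condition (c) all follow from this and from the spectral theorem on the closed manifold $M$. For the spectral dimension, we replace the Hardy--Ramanujan estimate used in \cite{T1} by the fact that a set with $p$ elements has $2^p$ subsets.

When $M$ is a $2$-torus, the periodization is the classical Weil--Brezin--Zak transform \cite{We,Br,Za}; see \cite[\S3]{AM} for a version with a general lattice. Finite groups analogous to $F$ occur in the fixed point formulas of \cite{AMW,L2}. We do not know of an earlier use of the transform to construct this index. Sections \ref{sec:L2} and \ref{sec:crossed} are shortened forms of standard arguments, also used in \cite{T1}, and we claim nothing new there.

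Section 2 collects the background, and Section 3 splits $\ca{M}$ into $\tM$ and $U$. Section 4 defines $\ca{H}$ and $\ca{D}$. Part (2) is proved in Section 5, and parts (1) and (3) in Section 6. Section 7 contains the applications.

\section{Preliminaries}

Apart from basic functional analysis, the proof of Theorem \ref{thm:main} quotes only the three textbook facts of this section. Inner products are linear in the second variable.

\subsection{Loop groups and their representations}

Let $T=U(1)$, $\Pi=\bb{Z}$, and let $U$ be the space of smooth real functions of mean zero on the circle. We identify $(t,n,u)\in T\times\Pi\times U$ with the loop $te^{in\theta+iu(\theta)}$. Fix an integer $k\geq1$. We give $U$ the complex coordinates $u_j=x_j+iy_j$, where $u=\sum_{j\ge1}2(kj)^{-1/2}(x_j\cos j\theta+y_j\sin j\theta)$. The subspace $U_N\cong\bb{C}^N$ is defined by $u_j=0$ for $j>N$. The cocycle of level $k$ is
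\begin{equation}\label{eq:cocycle}
\begin{gathered}
\tau\bigl((t,n,u),(t',n',u')\bigr)=t^{kn'}e^{i\omega(u,u')},\\
\omega(u,u')=\frac{k}{4\pi}\int_{S^1} u\,du'=\operatorname{Im}\sum_j\overline{u_j}\,u'_j .
\end{gathered}
\end{equation}
Up to a coboundary and conventions of sign and scale, these are the cocycles of \cite[\S2.2]{T1}. A linear action is \emph{$\tau$-twisted} if $l.(l'.v)=\tau(l,l')\,(ll').v$. This is the same as an action of the central extension $LT^\tau$ in which the added circle acts by scalar multiplication.

The Fock space $\ca{F}$ is the Hilbert space with orthonormal basis $z^\alpha/\sqrt{\alpha!}$, where $z^\alpha$ runs over the monomials in $z_1,z_2,\dots$. For $u\in\bigcup_NU_N$ put
\[\rho(u)f(z)=e^{\sum_j(\overline{u_j}z_j-|u_j|^2/2)}f(z-u).\]
Let $\ell^2_\lambda$ be $\ell^2(\bb{Z})$ with the $\tau$-twisted action $(t,n).\delta_m=t^{\lambda+km}\delta_{m+n}$ of $G$.

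\begin{fact}[{\cite[\S9.5]{PS}, \cite[\S2]{FHT}}]\label{fact:PER}
The map $\rho$ extends to a strongly continuous $\tau$-twisted unitary representation of $U$. The spaces $V_\lambda=\ell^2_\lambda\otimes\ca{F}$, $0\le\lambda<k$, represent the distinct irreducible positive energy representations of $LT$ at level $\tau$.
\end{fact}

The group $R^\tau(LT)$ is the free abelian group on their classes.

\subsection{Dirac operators on closed manifolds}

\begin{fact}[{\cite[III.5]{LM}}]\label{fact:closed}
A formally self-adjoint Dirac operator on a closed manifold has an orthonormal basis of smooth eigensections. Each bounded interval contains finitely many eigenvalues, counted with multiplicity.
\end{fact}

\subsection{$C^*$-algebras}

Let a second countable abelian Lie group $\Gamma$, with a continuous cocycle $\tau$, act isometrically on a Riemannian manifold $Y$. Then $C_c(\Gamma\times Y)$ is a $*$-algebra under
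\begin{align*}
(f*f')(g,y)&=\int_\Gamma f(h,y)f'(h^{-1}g,h^{-1}.y)\,\tau(h,h^{-1}g)\,dh,\\
f^*(g,y)&=\overline{\tau(g,g^{-1})f(g^{-1},g^{-1}.y)}.
\end{align*}
The crossed product $\Gamma\ltimes_\tau C_0(Y)$ is its completion in the largest $C^*$-norm bounded by $\int\|f(g,\cdot)\|_\infty\,dg$. Its \emph{natural action} on the $L^2$ sections of a $\tau$-twisted equivariant Hermitian bundle is $fs=\int f(g,\cdot)\,g.s\,dg$. Since $\Gamma$ is amenable, the regular representation is faithful:

\begin{fact}[{\cite[\S3]{PR}}]\label{fact:regular}
The norm of $f$ in $\Gamma\ltimes_\tau C_0(Y)$ is the norm of the operator $\xi\mapsto f*\xi$ on $L^2(\Gamma\times Y)$.
\end{fact}

The next lemma is well known (compare \cite{BC}). It settles conditions (a) and (b).

\begin{lemma}\label{lem:Lip}
Let $\pi$ be a representation of a $C^*$-algebra $A$, and $\ca{D}$ a self-adjoint operator on the same space. The set $\ca{A}$ of all $a\in A$ satisfying {\rm(b)} is a smooth $*$-subalgebra.
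\end{lemma}
\begin{proof}
After adjoining a unit we may assume that $A$ and $\pi$ are unital. Let $\delta(a)$ be the bounded extension of $[\ca{D},\pi(a)]$. It is a derivation and $\ca{D}$ is closed, so $\ca{A}$ is a Banach algebra with norm $\|a\|+\|\delta(a)\|$. For $\phi,\psi\in\dom\ca{D}$ we have
$\ip{\ca{D}\phi}{\pi(a^*)\psi}=\ip{\phi}{\pi(a^*)\ca{D}\psi-\delta(a)^*\psi}$, so $\ca{A}$ is $*$-closed.

If $c\in\ca{A}$ and $\|c\|<1$, then $\sum c^n$ converges in $\ca{A}$, because $\|\delta(c^n)\|\le n\|c\|^{n-1}\|\delta(c)\|$. If $a\in\ca{A}$ is invertible in $A$, this applies to $c=1-a^*a/\|a\|^2$ and gives $a^{-1}=(a^*a)^{-1}a^*\in\ca{A}$. So spectra in $\ca{A}$ and in $A$ agree, and the Cauchy integrals of the functional calculus converge in $\ca{A}$.
\end{proof}

\section{Settings and division of the problem}

\begin{dfn}[{\cite[\S3]{T1}}]\label{dfn:proper}
A \emph{proper $LT$-space} is a nonempty infinite dimensional manifold $\ca{M}$ with a smooth $LT$-action such that $\Omega T=\Pi\times U$ acts freely, the quotient $M=\ca{M}/\Omega T$ is a closed manifold with a $T$-equivariant $Spin^c$-structure, and the $U$-bundle $\ca{M}\to\tM:=\ca{M}/U$ is trivial. As in \cite{T1}, the quotient maps are understood to be principal bundles. In particular $\tM\to M$ is a $\Pi$-covering.
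\end{dfn}

Fix such an $\ca{M}$ and a $\tau$-twisted equivariant line bundle $\ca{L}$. By lifting a finite partition of unity from $M$, choose $\chi\in C_c^\infty(\tM)$ with $\chi\ge0$ and $\sum_{n\in\Pi}\chi(n.x)=1$. Giving $T$ volume one, we have $\int_G\chi(g.x)\,dg=1$.

\begin{lemma}\label{lem:split}
There is a $G\times U$-equivariant identification $\ca{M}=\tM\times U$. If $L=\ca{L}|_{\tM\times\{0\}}$, then $\ca{L}=L\times U$, with the action
\[(g,u).(v,z)=(e^{i\omega(u,z)}g.v,\;u+z).\]
The bundle $L$ has a $G$-invariant Hermitian metric and a $G$-invariant unitary connection.
\end{lemma}
\begin{proof}
A trivialization is a smooth map $p_0:\ca{M}\to U$ with $p_0(u.m)=u+p_0(m)$. Write $[m]\in\tM$ for the image of $m$. The average $p(m)=\int_G\chi(g.[m])\,p_0(g.m)\,dg$ is again a trivialization, and it is $G$-invariant. We use $m\mapsto([m],p(m))$. The map $(v,z)\mapsto z.v$ identifies $L\times U$ with $\ca{L}$, and \eqref{eq:cocycle} gives the action. Scalars of modulus one act trivially on metrics and connections, so $G$ itself acts on them. Average first a metric and then a unitary connection with $\chi$ in the same way.
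\end{proof}

If based loops are used in place of $U$, the same average gives an $LT$-map $\ca{M}\to LT/G\cong U$, and hence a splitting of the same form. So this convention does not matter.

Choose a $T$-invariant metric and $Spin^c$-connection on $M$. Let $S_M$ be the $\bb{Z}_2$-graded spinor bundle; if $\dim M$ is odd, this means two copies of the ungraded one. Let $E\to\tM$ be the tensor product of $L$ with the pullback of $S_M$, and let $\gamma$ be its grading operator. The Dirac operator $D$ on $C_c^\infty(\tM,E)$ is odd and symmetric, and it commutes with the $\tau$-twisted action of $G$.

\section{The $L^2$-space and the Dirac operator}\label{sec:L2}

\subsection{The construction of $L^2(U)$}

Put $\Omega(z)=e^{-|z|^2/2}/\sqrt{\pi}\in L^2(\bb{C})$. Let $L^2(U)$ be the inductive limit of the spaces $L^2(U_N)=L^2(\bb{C})^{\otimes N}$ under the isometries $f\mapsto f\otimes\Omega$. By Lemma \ref{lem:split}, $u\in U_N$ acts on sections in the $U$-direction by
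\[W_uf(z)=e^{i\omega(u,z)}f(z-u).\]
On Schwartz functions, $W_u$ commutes with the operators
\[q_j=\frac{\partial}{\partial\bar z_j}+\frac{z_j}{2},\qquad q_j^*=-\frac{\partial}{\partial z_j}+\frac{\bar z_j}{2},\]
which satisfy $[q_i,q_j^*]=\delta_{ij}$. Let $\ca{F}'$ be a second copy of the Fock space, in variables $w_1,w_2,\dots$. The following is the classical decomposition into Landau levels.

\begin{lemma}\label{lem:Landau}
There is a unitary $L^2(U)\cong\ca{F}\otimes\ca{F}'$ under which $L^2(U_N)$ is the closed span of the $z^\alpha\otimes w^\beta$ in the first $N$ variables, $W_u=\rho(u)\otimes1$, and, on monomials, $q_j=\partial/\partial w_j$ and $q_j^*=w_j$.
\end{lemma}
\begin{proof}
Consider one variable. If $f,f'$ are Schwartz functions killed by $q$, then $[q,q^*]=1$ gives
\begin{equation}\label{eq:ladder}
q\,q^{*m}f=m\,q^{*(m-1)}f,\qquad \ip{q^{*m}f}{q^{*m'}f'}=\delta_{mm'}\,m!\,\ip{f}{f'}.
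\end{equation}
The functions $z^n\Omega/\sqrt{n!}$ are orthonormal and killed by $q$. So $z^n\otimes w^m\mapsto q^{*m}(z^n\Omega)$ is an isometry, under which $q$ and $q^*$ act as stated. Since $q^*(p\Omega)=(\bar zp-\partial p/\partial z)\Omega$ for a polynomial $p$, the range contains $\bb{C}[z,\bar z]\Omega$, which is dense in $L^2(\bb{C})$. Direct substitution gives $W_u(z^n\Omega)=(\rho(u)z^n)\Omega$. As $W_u$ commutes with $q^*$, \eqref{eq:ladder} shows that $W_u$ and $\rho(u)\otimes1$ have the same matrix entries. Now take tensor products, noting that $1\otimes1$ corresponds to $\Omega$.
\end{proof}

By Fact \ref{fact:PER}, the action $W_u=\rho(u)\otimes1$ extends continuously to all $u\in U$.

\subsection{The Dirac operator}

The spinor space $S$ of $U$ is the completed exterior algebra on $e_1,e_2,\dots$. It has the orthonormal basis $e_I$, indexed by finite sets $I$ of positive integers, and is graded by the parity of $|I|$. Let $S_N$ be spanned by the $e_I$ with $I\subseteq\{1,\dots,N\}$, and let $\varepsilon_j=e_j\wedge\cdot\,$. On the span of the vectors $w^\beta\otimes e_I$ in $\ca{F}'\otimes S$, define
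\[d=2\sum_{j\ge1}\sqrt{j}\,d_j,\qquad d_j=q_j\otimes\varepsilon_j+q_j^*\otimes\varepsilon_j^*.\]
The sum is finite on each such vector, and $d$ is odd and symmetric. Up to conventions of phase, it is the algebraic Dirac operator of \cite{FHT} and \cite[\S4.3]{T1}; see also \cite{SW}.

\begin{lemma}\label{lem:square}
$d^2(w^\beta\otimes e_I)=4\bigl(\sum_jj\beta_j+\sum_{j\in I}j\bigr)\,w^\beta\otimes e_I$.
\end{lemma}
\begin{proof}
Distinct $d_j$ anticommute, and $d_j^2=q_jq_j^*\,\varepsilon_j\varepsilon_j^*+q_j^*q_j\,\varepsilon_j^*\varepsilon_j=q_j^*q_j+\varepsilon_j\varepsilon_j^*$.
\end{proof}

Thus $d^2$ has finitely many eigenvalues, counted with multiplicity, in each bounded interval. Its kernel is spanned by the even vector $1\otimes e_\emptyset$.

\begin{dfn}
The spinor bundle $\ca{S}$ of $\ca{M}$ is the pullback of $S_M\otimes S$. Put $\ca{H}_N=L^2(\tM\times U_N,E\otimes S_N)$ and
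\[\ca{H}=\varinjlim\ca{H}_N=L^2(\tM,E)\otimes\ca{F}\otimes(\ca{F}'\otimes S).\]
The group $G$ acts on the first factor and $U$ on the second. Let $\ca{H}_{\rm fin}$ be the span of the vectors $s\otimes z^\alpha\otimes w^\beta\otimes e_I$ with $s\in C_c^\infty(\tM,E)$. The \emph{Dirac operator} $\ca{D}$ is the closure of the symmetric operator $D\otimes1\otimes1+\gamma\otimes1\otimes d$ on $\ca{H}_{\rm fin}$.
\end{dfn}

\section{The analytic index and the compact model}

\subsection{Periodization}

By \eqref{eq:cocycle}, each of $T$ and $\Pi$ acts on $E$ without any twist, and
\begin{equation}\label{eq:Heis}
t.(n.s)=t^{kn}\,n.(t.s).
\end{equation}
So $E$ and $D$ descend to a bundle $E_M=E/\Pi$ and a Dirac operator $D_M$ on $M$. We identify sections of $E_M$ with $\Pi$-invariant sections of $E$. The finite group $F=\{t\mid t^k=1\}$ commutes with $\Pi$. Hence it acts on $E_M$ and commutes with $D_M$. Write $L^2(M,E_M)=\bigoplus_{\lambda=0}^{k-1}H_\lambda$, where $F$ acts on $H_\lambda$ by $t^\lambda$.

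\begin{thm}\label{thm:Zak}
There is an even $G$-equivariant unitary
\[Z:L^2(\tM,E)\longrightarrow\ell^2(\bb{Z})\otimes L^2(M,E_M)=\bigoplus_{\lambda=0}^{k-1}\ell^2_\lambda\otimes H_\lambda,\]
where $G$ acts on the right through the factors $\ell^2_\lambda$. For smooth $\sigma$, the closure of $ZDZ^{-1}$ is defined on $\delta_m\otimes\sigma$ and maps it to $\delta_m\otimes D_M\sigma$.
\end{thm}
\begin{proof}
For $s\in C_c^\infty(\tM,E)$, the locally finite sum $\Theta s=\sum_nn.s$ is a smooth section of $E_M$. The map $\Theta$ commutes with $F$, and satisfies $\Theta(n.s)=\Theta s$ and $\Theta D=D_M\Theta$. Unfolding the integral over $M$ gives
\begin{equation}\label{eq:unfold}
\ip{\Theta s}{\Theta s'}_M=\sum_{n\in\Pi}\ip{s}{n.s'}_{\tM}.
\end{equation}
In particular, $\Theta$ is $L^2$-bounded on sections supported in a fixed compact set.

Let $C_\mu\subseteq C_c^\infty(\tM,E)$ be the subspace on which $T$ acts by $t^\mu$, and let $C$ be the algebraic sum of these mutually orthogonal subspaces. Any $s\in C_c^\infty(\tM,E)$ is the $L^2$-sum of its Fourier components $s_\mu=\int_Tt^{-\mu}\,t.s\,dt\in C_\mu$, so $C$ is dense. Define $Z$ on $C$ by
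\[Zs=\delta_m\otimes\Theta s\qquad(s\in C_{\lambda+km},\ 0\le\lambda<k).\]
Here $\Theta s\in H_\lambda$. By \eqref{eq:Heis}, $n$ maps $C_\mu$ onto $C_{\mu+kn}$. It follows that $Z$ is equivariant and that $Z(C)$ contains $\delta_m\otimes\Theta(C)$ for every $m$. Also $Z$ is even, and $ZD=(1\otimes D_M)Z$ on $C$.

Let $s\in C_{\lambda+km}$ and $s'\in C_{\lambda'+km'}$. If $m\ne m'$, then $\ip{s}{s'}=0=\ip{Zs}{Zs'}$. If $m=m'$, then $s$ and $n.s'$ have different weights for $n\ne0$, since $|\lambda-\lambda'|<k$. Thus \eqref{eq:unfold} reduces to $\ip{Zs}{Zs'}=\ip{s}{s'}$. So $Z$ extends to an isometry.

Finally, let $\sigma$ be smooth and put $s=\chi\sigma$, so that $\Theta s=\sigma$. The partial sums $s^{(p)}=\sum_{|\mu|\le p}s_\mu\in C$ are supported in the compact set $T.\supp\chi$. We have $s^{(p)}\to s$ and $Ds^{(p)}=(Ds)^{(p)}\to Ds$ in $L^2$. Therefore the vectors $\delta_m\otimes\Theta s^{(p)}\in Z(C)$ converge to $\delta_m\otimes\sigma$, and their images under $1\otimes D_M$ converge to $\delta_m\otimes D_M\sigma$. This proves both the surjectivity of $Z$ and the last assertion.
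\end{proof}

\subsection{The analytic index}

\begin{proof}[Proof of Theorem \ref{thm:main} $(2)$]
Applying $Z$ and reordering the factors, we get
\[\ca{H}=\bigoplus_{\lambda=0}^{k-1}V_\lambda\otimes(H_\lambda\otimes\ca{F}'\otimes S),\]
where $LT$ acts on the factors $V_\lambda$ only. By Fact \ref{fact:closed} and Lemma \ref{lem:square}, $H_\lambda\otimes\ca{F}'\otimes S$ is the Hilbert sum of the finite dimensional spaces
\[\bigl(H_\lambda\cap\ker(D_M^2-\nu)\bigr)\otimes\ker(d^2-\nu').\]
On each of them, $D_M\otimes1+\gamma\otimes d$ is a Hermitian matrix with square $\nu+\nu'$. Let $D_\lambda$ be the self-adjoint direct sum of these matrices. The vectors $\delta_m\otimes z^\alpha\otimes\xi$, with $\xi$ in one of these spaces, span a core of $\bigoplus_\lambda1\otimes D_\lambda$. By Theorem \ref{thm:Zak}, $\ca{D}$ agrees with this operator on that core. A self-adjoint operator has no proper symmetric extension, so
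\begin{equation}\label{eq:diag}
\ca{D}=\bigoplus_{\lambda}1_{V_\lambda}\otimes D_\lambda .
\end{equation}
Hence $\ca{D}$ is self-adjoint and commutes with $LT$. Its kernel is the part with $\nu=\nu'=0$, namely
\[\ker\ca{D}=\bigoplus_\lambda V_\lambda\otimes(H_\lambda\cap\ker D_M)\]
as a graded representation. Since $\ker D_M$ is finite dimensional, the remaining assertions follow.
\end{proof}

\begin{rmk}
The index is independent of the metrics and connections, because $\ind_\lambda(D_M)$ is. It is also independent of the splitting in Lemma \ref{lem:split}: two splittings differ by a $G$-invariant map $u:\tM\to U$, and $v\mapsto u(x).v$ identifies the two bundles $L$. Since $\ker\ca{D}=\ker_{L^2}D\otimes\ca{F}$, it is the formal difference of representations considered in \cite[\S5]{T1}.
\end{rmk}

\section{The function algebra and the spectral triple}

\subsection{The crossed product}\label{sec:crossed}

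Put $B=G\ltimes_\tau C_0(\tM)$. We follow the usual proof of the Stone--von Neumann theorem by integral kernels; compare \cite{Wi}.

\begin{proof}[Proof of Theorem \ref{thm:main} $(1)$]
The group $G\times U_N$, the space $\tM\times U_N$ and the cocycle are all products. So a product function acts in the regular representation as a tensor product of convolution operators. Such functions span a dense subspace of $A_N$, and Fact \ref{fact:regular} gives $A_N=B\otimes(U_N\ltimes_\tau C_0(U_N))$, with the spatial tensor product.

In the natural action on $L^2(U_N)$, a function $f\in C_c(U_N\times U_N)$ has the integral kernel $f(z-z',z)e^{i\omega(z,z')}$. This identifies the $*$-algebra $C_c(U_N\times U_N)$ with that of all compactly supported continuous kernels. Let $R$ be the span of the kernels $\phi(z)\overline{\psi(z')}$ with $\phi,\psi\in C_c(U_N)$. It is dense in $\ca{K}(L^2(U_N))$. It is also dense in the crossed product, by uniform approximation with supports in a fixed compact set. But $R$ is a directed union of matrix algebras, so it has only one $C^*$-norm. Therefore
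\[A_N\cong B\otimes\ca{K}(L^2(U_N)),\]
and the natural action of $b\otimes c$ on $\ca{H}_N$ is $b\otimes c\otimes1_{S_N}$.

As in \cite{T1}, define $A_N\to A_{N+1}$ by tensoring with the projection onto $\bb{C}\Omega$. This extends a compact operator on $L^2(U_N)\subset L^2(U_{N+1})$ by zero. The union of the $L^2(U_N)$ is dense in $L^2(U)$, so the limit is $B\otimes\ca{K}(L^2(U))$.
\end{proof}

\subsection{The spectral triple and its summability}

By Lemma \ref{lem:Landau}, $A=B\otimes\ca{K}(\ca{F})\otimes\ca{K}(\ca{F}')$. For $1\le r\le\infty$, separate the variables $w_j$ with $j\le r$ from the others, and write $\ca{F}'=\ca{F}'_{\le r}\otimes\ca{F}'_{>r}$. For finite $r$, choose a bijection from the set of all monomials $w^\beta$ onto the set of monomials in $w_1,\dots,w_r$ which fixes those in $w_1,\dots,w_{r-1}$. Applied to the normalized monomials, it defines a unitary $J_r:\ca{F}'\to\ca{F}'_{\le r}$. Put $J_\infty=1$.

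\begin{dfn}
For $1\le r\le\infty$, let $\pi_r$ be the representation of $A$ on $\ca{H}$ given by
\[\pi_r(b\otimes c\otimes c')=b\otimes c\otimes\bigl(J_rc'J_r^*\otimes1_{\ca{F}'_{>r}}\bigr)\otimes1_S,\]
where $B$ acts naturally on $L^2(\tM,E)$.
\end{dfn}

These representations are even and nondegenerate, and $\pi_\infty$ is the one used in \cite{T1}. For $N<r$, $J_r$ is the identity on $\ca{F}'_{\le N}$. So $\pi_r(A_N)$ preserves $\ca{H}_N$ and acts there naturally. It follows that $\pi_r(a)\to\pi_\infty(a)$ strongly for each $a\in A$. If $J':S\to\ca{F}'_{>r}\otimes S$ is any even unitary, then $J_r\otimes J'$ conjugates $\pi_\infty$ into $\pi_r$ and commutes with $LT$.

\begin{thm}\label{thm:triple}
Let $1\le r\le\infty$ and $a\in A$.

$(1)$ The operator $\pi_r(a)(1+\ca{D}^2)^{-1}$ is compact.

$(2)$ If $\pi_r(a)\ne0$, there is no $s>0$ for which $\pi_r(a)(1+\ca{D}^2)^{-s}$ is Hilbert--Schmidt.

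$(3)$ If $r$ is finite, the elements satisfying {\rm(b)} are dense in $A$.
\end{thm}
\begin{proof}
Let $\sigma$ run over an orthonormal eigenbasis of $D_M^2$, with eigenvalues $\nu_\sigma$. Let $v$ run over the normalized vectors $w^\beta\otimes e_I$, with $d^2v=\nu_vv$. Let $Q_\sigma$ be the projection onto $Z^{-1}(\ell^2(\bb{Z})\otimes\sigma)$, and $P_v$ the projection onto $\bb{C}v$. By \eqref{eq:diag},
\begin{equation}\label{eq:res}
(1+\ca{D}^2)^{-s}=\sum_{\sigma,v}(1+\nu_\sigma+\nu_v)^{-s}\,Q_\sigma\otimes1_{\ca{F}}\otimes P_v .
\end{equation}
The sum converges in norm, since the projections are mutually orthogonal and the coefficients tend to zero.

(1) We may assume that $a=b\otimes c\otimes c'$ with $b\in C_c(G\times\tM)$. As $c$ and $P_v$ are compact, it suffices by \eqref{eq:res} to show that $bQ_\sigma$ is compact. We have $b=b1_K$, where $1_K$ is the indicator function of a suitable compact set $K\subseteq\tM$. The translates $n.\phi$ of $\phi=Z^{-1}(\delta_0\otimes\sigma)$ form an orthonormal basis of the range of $Q_\sigma$. Hence
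\[\|1_KQ_\sigma\|_{\rm HS}^2=\sum_{n\in\Pi}\int_{n.K}|\phi|^2<\infty,\]
because the translates of $K$ overlap with bounded multiplicity.

(2) Write $\pi_r(a)=a'\otimes1_S$. The vectors $Z^{-1}(\delta_m\otimes\sigma)\otimes z^\alpha\otimes w^\beta/\sqrt{\alpha!\beta!}$ form an orthonormal basis, so $a'\psi\ne0$ for one of them, say $\psi$. The $2^p$ vectors $\psi\otimes e_I$ with $I\subseteq\{1,\dots,p\}$ are orthonormal. By Lemma \ref{lem:square} they are eigenvectors of $\ca{D}^2$ with eigenvalues at most $\nu+4p^2$, where $\nu$ depends only on $\psi$. Therefore
\[\|\pi_r(a)(1+\ca{D}^2)^{-s}\|_{\rm HS}^2\ge2^p\,\|a'\psi\|^2\,(1+\nu+4p^2)^{-2s},\]
and the right side tends to infinity with $p$.

(3) Let $a=b\otimes c\otimes c'$, where $b\in C_c^\infty(G\times\tM)$ and $c,c'$ are matrix units for the monomial bases. Such elements span a dense subspace of $A$, and $\pi_r(a)$ preserves $\ca{H}_{\rm fin}$. Let $c''=J_rc'J_r^*\otimes1\otimes1$, an operator on $\ca{F}'\otimes S$. On $\ca{H}_{\rm fin}$ we have
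\[[\ca{D},\pi_r(a)]=[D,b]\otimes c\otimes c''+\gamma b\otimes c\otimes[d,c''].\]
The operator $[D,b]=\int_G[D,b(g,\cdot)]\,g\,dg$ is bounded, since $[D,b(g,\cdot)]$ is Clifford multiplication by the gradient of $b(g,\cdot)$. For $j>r$, $d_j$ commutes with $c''$. For $j\le r$, the commutators of $q_j$ and $q_j^*$ with the matrix unit $J_rc'J_r^*$ are finite matrices. So $[d,c'']$ is a finite sum of bounded operators. Thus $[\ca{D},\pi_r(a)]$ is bounded on the core $\ca{H}_{\rm fin}$, and (b) follows because $\ca{D}$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(3)$]
Lemma \ref{lem:Lip} gives (a) and (b). Parts (1) and (3) of Theorem \ref{thm:triple} give (c) and (d). Since $\ca{A}$ is dense and $\pi_r\neq0$, some $a\in\ca{A}$ has $\pi_r(a)\ne0$. By part (2), $\pi_r(a)(1+\ca{D}^2)^{-s}$ is never of trace class.
\end{proof}

\subsection{Why $r$ must be finite}

The proof of Theorem \ref{thm:main} is complete, and this subsection only explains our departure from \cite{T1}. We have proved (a), (b) and (c) for $\pi_\infty$ as well. In that case, however, the algebra $\ca{A}$ acts by zero.

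\begin{pro}\label{pro:obstruction}
If $\pi_\infty(a)$ preserves $\dom\ca{D}$ and $[\ca{D},\pi_\infty(a)]$ is bounded, then $\pi_\infty(a)=0$.
\end{pro}
\begin{proof}
Write $\pi_\infty(a)=a'\otimes1_S$. Let $\phi,\psi$ be vectors of the form $s\otimes z^\alpha\otimes w^\beta$ with $s\in C_c^\infty(\tM,E)$, and let $j$ be so large that $w_j$ occurs in neither. The norms of $\xi_j=w_j\psi\otimes e_\emptyset$ and $\eta_j=\phi\otimes e_j$ do not depend on $j$. The $e_j$-component of $\ca{D}\xi_j$ is $2\sqrt j\,\gamma\psi$, and the $e_\emptyset$-component of $\ca{D}\eta_j$ is $2\sqrt j\,\gamma w_j\phi$. Hence
\[\ip{\xi_j}{[\ca{D},\pi_\infty(a)]\eta_j}=2\sqrt j\,\bigl(\ip{\gamma\psi}{a'\phi}-\ip{w_j\psi}{a'\gamma w_j\phi}\bigr).\]
As $j\to\infty$, $w_jw^\beta\to0$ weakly. Since $a'$ is a norm limit of sums of operators $b\otimes c\otimes c'$ with $c'$ compact, $\|a'\gamma w_j\phi\|\to0$. The left side is bounded, so $\ip{\gamma\psi}{a'\phi}=0$. Thus $a'=0$.
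\end{proof}

For a concrete instance, let $P$ be the projection onto $\bb{C}1\subset\ca{F}'$. Then $[d,P\otimes1]$ maps the unit vector $1\otimes e_j$ to $2\sqrt j\,w_j\otimes e_\emptyset$. The smooth algebra of \cite[\S6.2]{T1} is defined by completing in norms which involve $\|[\ca{D},\pi_\infty(a)]\|$. By the proposition, these norms are infinite unless $\pi_\infty(a)=0$.

\section{Applications}

Both applications of \cite[\S7]{T1} can be read off on $M$.

\begin{cor}
Let $0\le\lambda<k$, $\ca{M}=LT/T$ and $\ca{L}=LT^\tau\times_{T\times U(1)}\bb{C}$, where $(t,\zeta)$ acts on $\bb{C}$ by $t^\lambda\zeta$. Then $\ind(\ca{D})=[V_\lambda]$.
\end{cor}
\begin{proof}
Here $M$ is a point, $D_M=0$, and $E_M$ is an even line on which $F$ acts by $t^\lambda$.
\end{proof}

\begin{cor}
Let $\ca{M}$ be a Hamiltonian $LT$-space with a proper moment map and a $\tau$-twisted prequantum line bundle $\ca{L}$. Then it has a quantization $\ind(\ca{D})\in R^\tau(LT)$. The multiplicity of $V_\lambda$ in it equals that of $t^\lambda$ in the $F$-equivariant Riemann--Roch character of $(M,L/\Pi)$.
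\end{cor}
\begin{proof}
The gauge action of $\Omega T$ on $L\mathfrak{t}^*$ is free, and $L\mathfrak{t}^*\cong\mathfrak{t}\times U$ as a $U$-space. Composing with the moment map, we see that $\Omega T$ acts freely on $\ca{M}$ and that $\ca{M}\to\ca{M}/U$ is trivial. By \cite[\S8]{AMM}, $M$ is a closed quasi-Hamiltonian $T$-space. Its $2$-form is symplectic because $T$ is abelian. An invariant compatible almost complex structure gives the $Spin^c$-structure, and Theorem \ref{thm:main} (2) applies.
\end{proof}

\end{document}
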